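# The length of $\mathcal D f^{-\alpha}$: a sharp upper bound and the generic value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mustață and Olano proved $\ell(\mathcal D\cdot\frac1f)\ge g_P+2$ for an isolated hypersurface singularity of reduced genus $g_P$. We add an upper bound and show that general singularities of large degree attain it. More precisely, for fixed weights and large degree, we give a closed formula for $\ell(\mathcal Df^{-\alpha})$, for all rational $\alpha$, when $f$ is a general semi-weighted-homogeneous singularity with any prescribed principal part. The formula holds in every dimension, and the proof also gives the Bernstein–Sato polynomial.

## 1. Introduction

Let $Z=\{f=0\}$ be a reduced irreducible hypersurface in a smooth complex variety $X$ of dimension $n\ge3$, singular only at $P$. Let $I_0=\mathcal J(f^{1-\epsilon})$ for $0<\epsilon\ll1$, and let $\operatorname{adj}$ be the adjoint ideal of $Z$. Put
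$$g_P=\dim I_0/\operatorname{adj},\qquad p_g=\dim \mathcal O_X/\operatorname{adj}.$$
These are the reduced genus [MO, Prop. 2.3] and the geometric genus. If $b$ is the $(n-2)$-nd Betti number of the link, then $\ell(\mathcal O_X(*Z))=b+2$; see [Bi, S3].

### Previous results

* Bitoun and Schedler [BS] conjectured that $\ell(\mathcal D\cdot\frac1f)=g_P+2$, and proved this for weighted homogeneous $f$.
* Mustață and Olano [MO] proved the inequality $\ge$, with equality if and only if $\frac1f\in\mathcal D\cdot I_0\frac1f$. They also gave a counterexample to the conjecture.
* Bitoun [Bi] expressed the length through the pole order filtration on de Rham cohomology. Saito [S3, Thm. 1] expressed $\ell(\mathcal Df^{-\alpha})$ through the saturated Brieskorn lattice.

The last two formulas identify the length with another analytic invariant, which remains to be evaluated. For semi-weighted-homogeneous $f$, Saito [S3, Thm. 2] gives sufficient conditions for the length to equal that of the principal part, to exceed it, or to exceed it by exactly one. He remarks that determining the length when it is larger otherwise "does not seem easy".

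There is related work on the Bernstein–Sato polynomial $b_f$. Algorithms and generic values appear in [CN, BGMM, Bl, S4]. To my knowledge, the closed generic formulas there concern plane curves or assume multiplicity-one conditions on the spectrum. In our setting, $b_f$ records where the length jumps but not the size of the jump.

### New results

**Theorem A.** *Let $Z$ be reduced and irreducible, with rational singularities outside $P$. Its singular locus may have positive dimension. With $g_P$ and $p_g$ defined as above,*
$$g_P+2\le \ell\big(\mathcal D_X\cdot\tfrac1f\big)\le p_g+2 .$$
*Equality holds on the left if and only if $\frac1f\in\mathcal D_X\cdot I_0\frac1f$.*

For an isolated singularity we therefore have
$$g_P+2\le \ell\big(\mathcal D\cdot\tfrac1f\big)\le \min\{p_g,b\}+2. \tag{1}$$

Theorem A is a short extension of the argument of [MO]. The main result is the exact formula below, which shows in particular that the upper bound in (1) is attained.

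Fix $n\ge2$ and positive integer weights $w=(w_1,\dots,w_n)$ with greatest common divisor $1$. Put $\sigma=\sum w_i$ and $|u|=\sum w_iu_i$. Grade $S=\mathbb C[x_1,\dots,x_n]$ by $\deg x^u=|u|$. Let $F\in S_d$ have an isolated singularity at $0$, let $J$ be its Jacobian ideal, and let $R=S/J$. For $k\in\mathbb Z$ put
$$p(k)=\#\{u\in\mathbb Z_{>0}^n:|u|\le k\},\qquad \mu(k)=\sum_{r\in\mathbb Z}\dim R_{k-\sigma+rd}.$$
These functions depend only on $w$ and $d$, since $R$ has Hilbert series $\prod_i(1-T^{d-w_i})/(1-T^{w_i})$.

Consider $f=F+\varphi$, where $\varphi$ is a convergent series whose terms all have degree $>d$. Call $\varphi$ *general* if its projection to
$$\mathcal P=\bigoplus_{d<i\le(n+1)d}S_i$$
lies in a suitable dense Zariski open set. Lengths are now taken over the stalk at $0$ of the analytic sheaf $\mathcal D$. For polynomial $f$, $n\ge3$ and $\alpha=1$, they agree with the algebraic lengths near $0$ [Bi, §3].

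Let $\epsilon_\alpha$ be the number of local irreducible components of $\{f=0\}$ if $\alpha\in\mathbb Z_{>0}$, and $0$ otherwise. For $n\ge3$ there is one component.

**Theorem B.** *There is $d_0=d_0(w)$ with the following property. For every $d\ge d_0$, every $F\in S_d$ with an isolated singularity, and general $\varphi$,*
$$\boxed{\ \ell(\mathcal Df^{-k/d})=1+\epsilon_{k/d}+\min\{p(k),\mu(k)\}\quad\text{for all }k\in\mathbb Z.\ }$$
*The length is $1$ for all other rational exponents. Moreover,*
$$b_f(s)=(s+1)\prod_{k\ge\sigma,\ \ p(k-d)<\mu(k)}\Big(s+\frac kd\Big).$$
*For arbitrary $d$ and $\varphi$, the boxed expression is an upper bound for the length.*

**Corollary C.** *Let $n\ge3$, let $d$ be large in terms of $w$, and let $\varphi$ be general. Then $\mathcal D\cdot\frac1f=\mathcal O(*Z)$, and the upper bound in (1) is an equality.*

Indeed, $p(d)$ grows like $d^n$, while $b=\mu(d)=O(d^{n-1})$.

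For example, take all $w_i=1$, so that $f$ is an ordinary singularity of multiplicity $d$. For any smooth projectivized tangent cone, large $d$ and general $\varphi$,
$$\ell\big(\mathcal D\cdot\tfrac1f\big)=2+\frac{(d-1)^n+(-1)^n(d-1)}d,\qquad\text{whereas}\qquad g_P+2=2+\binom{d-1}{n-1}.$$
Thus the true length is asymptotically $(n-1)!$ times the Mustață–Olano bound.

For ordinary surface singularities and $\alpha=1$, no largeness assumption is needed.

**Theorem D.** *Let $n=3$, $w=(1,1,1)$ and $d\ge3$. If $F$ is the Fermat form or a general form of degree $d$, and $\varphi$ is general, then*
$$\ell\big(\mathcal D\cdot\tfrac1f\big)=2+\min\Big\{\binom d3,\ (d-1)(d-2)\Big\}=2+\min\{p_g,b\}.$$

Section 3 reduces Theorem B to a maximal rank problem. That problem resembles Fröberg's conjecture (see [BDL]), but it is nonlinear in $\varphi$. We solve it in Section 4.

## 2. Proof of Theorem A

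Let $M\subset \mathcal O_X(*Z)/\mathcal O_X$ be the simple intersection cohomology module. We use the following facts, recalled in [MO, §3] for arbitrary reduced irreducible $Z$. These modules underlie mixed Hodge modules, and by [S2, Ol],
$$F_{-1}\mathcal O_X(*Z)=0,\qquad F_0\mathcal O_X(*Z)=I_0\tfrac1f,\qquad F_0M=\operatorname{adj}\cdot\big[\tfrac1f\big].$$
Put $N=\mathcal D_X[\frac1f]/M$. Then $\ell(\mathcal D_X\cdot\frac1f)=\ell(N)+2$.

The hypothesis says that $\mathcal O_X/\operatorname{adj}$ is supported at $P$. The generator of $N$ is killed by $\operatorname{adj}$, so $N$ is a quotient of $\mathcal D_X\otimes_{\mathcal O_X}(\mathcal O_X/\operatorname{adj})$. This module has a filtration with $p_g$ simple quotients $\mathcal D_X/\mathcal D_X\mathfrak m_P$. Hence $N$ is supported at $P$ and $\ell(N)\le p_g$.

Let $Q=(\mathcal O_X(*Z)/\mathcal O_X)/M$. By strictness, $F_0Q=I_0/\operatorname{adj}\subset N$. The largest submodule $Q'\subset Q$ supported at $P$ underlies the mixed Hodge submodule $i_*H^0i^!Q$, where $i$ is the inclusion of $P$. Since $N\subset Q'$,
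$$\mathfrak m_PF_0Q=\mathfrak m_PF_0Q'\subset F_{-1}Q'=0.$$
So $I_0/\operatorname{adj}$ lies in $N'=\{u\in N:\mathfrak m_Pu=0\}$.

By Kashiwara's equivalence, $\ell(N)=\dim N'$, and a subspace of $N'$ generates $N$ exactly when it equals $N'$. Thus $\ell(N)\ge g_P$, with equality exactly when $I_0/\operatorname{adj}$ generates $N$.

Finally, $\mathcal D_X\cdot I_0\frac1f$ contains $\mathcal O_X$, since $f\in I_0$. It contains the preimage of $M$, since $F_0M\ne0$ generates $M$. So equality is equivalent to $\mathcal D_X\cdot I_0\frac1f=\mathcal D_X\cdot\frac1f$. ∎

## 3. Reduction to a rank problem

Write $h_i$ for the degree $i$ component of a series $h$. Write $\mathsf d$ for the exterior derivative and $\mathsf dx$ for the standard volume form.

### Results used

The Brieskorn lattice is $H=\Omega_0^n/\mathsf df\wedge \mathsf d\Omega_0^{n-2}$. It carries operators $t$ and $z=\partial_t^{-1}$, given by $t[\omega]=[f\omega]$ and $z[\mathsf d\eta]=[\mathsf df\wedge\eta]$. It is free over $\mathbb C\{\!\{z\}\!\}$ of rank the Milnor number $\mu$, and $H/zH$ is the Milnor algebra times $\mathsf dx$.

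Let $\mathcal G^{(\alpha)}$ be the generalized $\alpha$-eigenspace of $\partial_tt$ on $\mathcal G=H[z^{-1}]$. Then $V^\alpha\mathcal G$ is the free $\mathbb C\{\!\{z\}\!\}$-module on the $\mu$-dimensional space $\bigoplus_{\alpha\le\beta<\alpha+1}\mathcal G^{(\beta)}$. The saturation $\widetilde H=\sum_j(\partial_tt)^jH$ satisfies $t\widetilde H=z\widetilde H$. For these facts see [S1] and [S3, §1].

We use two theorems, valid for every isolated singularity with $n\ge2$.

* **Saito [S3, Thm. 1].** For $\alpha\in\mathbb Q$, we have $\ell(\mathcal Df^{-\alpha})=1+\epsilon_\alpha+\nu_\alpha$. Here $\nu_\alpha$ is the dimension of the image of $\operatorname{Gr}_V^\alpha\widetilde H$ in the cokernel of $\partial_tt-\alpha$ on $\operatorname{Gr}_V^\alpha\mathcal G$.
* **Malgrange [Ma].** The polynomial $b_f(s)/(s+1)$ is the minimal polynomial of $-\partial_tt$ on $\widetilde H/t\widetilde H$.

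We also use that a monomial basis of $R$ is a basis of the Milnor algebra of $F+\varphi$, and that $R_i=0$ for $i>nd-2\sigma$ [AGV, §12].

### An explicit matrix

Using polynomial forms, define
$$L=\Omega^n[z]\big/(z\,\mathsf d-\mathsf dF\wedge)\Omega^{n-1}[z],\qquad G=L[z^{-1}].$$
Grade these by $\deg \mathsf dx_i=w_i$ and $\deg z=d$. The partial derivatives of $F$ form a regular sequence. Hence $L$ is free over $\mathbb C[z]$ on the classes $[m\,\mathsf dx]$, with $m$ in a monomial basis of $R$. In particular, $\dim G_k=\mu(k)$.

Define
$$\Phi_{k,\varphi}:S_{\le k-\sigma}\to G_k,\qquad h\mapsto\sum_{r\ge0}\frac{(-1)^r}{r!}\,z^{-r}\big[(h\varphi^r)_{k-\sigma+rd}\,\mathsf dx\big].$$
The sum is finite, and the source has dimension $p(k)$. Let $\rho(k)$ be the rank of this map.

**Proposition 1.** *For every $F$ and $\varphi$,*
$$\ell(\mathcal Df^{-k/d})=1+\epsilon_{k/d}+\rho(k),\qquad b_f(s)=(s+1)\prod_{\rho(k)>\rho(k-d)}\Big(s+\frac kd\Big).$$
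*For rational $\alpha\notin\frac1d\mathbb Z$ the length is $1$.*

*Proof.* We use the standard formal expansion of an oscillatory integral. Let $\widehat G$ be the space of series $\sum_{k\ge k_0}\gamma_k$ with $\gamma_k\in G_k$. All terms of $\varphi/z$ have positive degree, so $[e^{-\varphi/z}\omega]\in\widehat G$ is defined for $\omega\in\Omega_0^n$. The identity
$$(z\,\mathsf d-\mathsf dF\wedge)(e^{-\varphi/z}\eta)=e^{-\varphi/z}(z\,\mathsf d\eta-\mathsf df\wedge\eta)$$
shows that $\iota[\omega]=[e^{-\varphi/z}\omega]$ is well defined on $H$ and commutes with $z$. Since $\iota(z^jH)\subset\widehat G_{\ge jd}$, it is $\mathbb C\{\!\{z\}\!\}$-linear.

For basis monomials, $\iota[m\,\mathsf dx]$ equals $[m\,\mathsf dx]$ plus terms of higher degree. Therefore $\iota$ extends to an injection $\mathcal G\to\widehat G$.

Let $E$ act on $G_k$ by $k/d$. Applying $z\,\mathsf d-\mathsf dF\wedge$ to the contraction of a homogeneous $n$-form $\omega$ with the Euler field gives
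$$\frac{\deg\omega}{d}\,z[\omega]=[F\omega]. \tag{2}$$
So $E$ acts on representatives as $z\partial_z+F/z$. Hence
$$E\iota[\omega]=z^{-1}\iota[f\omega]=\iota(\partial_tt[\omega]).$$
Both $E$ and $\partial_tt$ have commutator $z$ with $z$, so $E\iota=\iota\,\partial_tt$ on all of $\mathcal G$.

It follows that $\mathcal G^{(\alpha)}=0$ for $\alpha\notin\frac1d\mathbb Z$, and that $\iota$ injects $\mathcal G^{(k/d)}$ into $G_k$. Over $d$ consecutive values of $k$, the dimensions on both sides sum to $\mu$. These injections are therefore isomorphisms. Consequently $V^{k/d}\mathcal G=\iota^{-1}(\widehat G_{\ge k})$, and $\partial_tt$ acts on $\operatorname{Gr}_V^{k/d}\mathcal G=G_k$ as the scalar $k/d$.

The degree $k$ components of elements of $\iota(H)$ form $\operatorname{im}\Phi_{k,\varphi}$. Applying powers of $E$ only rescales them. Conversely, $\prod_{0\le i<k}(E-i/d)$ removes all lower components and multiplies the degree $k$ component by a nonzero scalar. Thus
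$$\operatorname{Gr}_V^{k/d}\widetilde H=\operatorname{im}\Phi_{k,\varphi}.$$
Saito's theorem gives the lengths. The space $\operatorname{Gr}_V^{k/d}(\widetilde H/z\widetilde H)$ has dimension $\rho(k)-\rho(k-d)$, so Malgrange's theorem gives $b_f$. ∎

### Passing to the Jacobian ring

For $k\ge\sigma$, put $T=\bigoplus_{r=0}^{n-1}R_{k-\sigma+rd}$, and call its $r$-th summand *level $r$*. Define
$$\Psi_\varphi:S_{\le k-\sigma}\to T,\qquad h\mapsto\big((h\varphi^r)_{k-\sigma+rd}\bmod J\big)_{0\le r\le n-1}.$$
A linear map has *maximal rank* if it is injective or surjective.

**Lemma 2.** *If $k>nd$, then $\Phi_{k,\varphi}$ is surjective for every $\varphi$. If $\sigma\le k\le nd$ and $\Psi_\varphi$ has maximal rank for some $\varphi\in\mathcal P$, then $\Phi_{k,\varphi}$ has maximal rank for general $\varphi$.*

*Proof.* The increasing filtration $G_k^r=(z^{-r}L)_k$ has graded pieces $R_{k-\sigma+rd}$. Hence $G_k^{n-1}=G_k$.

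By (2), $G_k^0$ is spanned by the classes $[h\,\mathsf dx]=\Phi_{k,\varphi}(h)$ with $h\in S_{k-\sigma}$. So the image of $\Phi_{k,\varphi}$ contains $G_k^0$. For $k>nd$ this is all of $G_k$.

Now let $k\le nd$. Then $\Phi_{k,\varphi}$ depends only on the projection of $\varphi$ to $\mathcal P$, and it does so polynomially. Split the filtration to identify $G_k/G_k^{-1}$ with $T$. The level $r$ component of $\Phi_{k,\varepsilon\varphi}$ is $(-\varepsilon)^r/r!$ times that of $\Psi_\varphi$, plus $O(\varepsilon^{r+1})$.

Rescale each level and let $\varepsilon\to0$. We find that, for general $\varepsilon$, the map $\Phi_{k,\varepsilon\varphi}$ modulo $G_k^{-1}$ has rank at least $\operatorname{rank}\Psi_\varphi$. Since its image contains $G_k^{-1}$, the map $\Phi_{k,\varepsilon\varphi}$ is injective or surjective whenever $\Psi_\varphi$ is. Maximal rank is an open condition on $\mathcal P$. ∎

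Proposition 1 gives the upper bound in Theorem B. Since $p(k)=0$ for $k<\sigma$, the boxed formula follows from Lemma 2 and Theorem 3 below by intersecting finitely many open sets. The formula for $b_f$ then follows too, because $\mu(k-d)=\mu(k)$, and $p(k)>p(k-d)$ when $k\ge\sigma$ and $d\ge w_1$.

## 4. The maximal rank theorem

**Theorem 3.** *There is $d_0(w)$ such that, for $d\ge d_0$, every $F$, and every $\sigma\le k\le nd$, the map $\Psi_\varphi$ has maximal rank for general $\varphi\in\mathcal P$.*

All constants in this section, including those implicit in $O(\cdot)$, depend only on $w$. Put
$$W=\prod w_i,\qquad D=k-\sigma+d.$$
Fix a monomial order. Write $\operatorname{ord}h$ for the lowest degree of a term of $h$, and $\|\cdot\|$ for the maximum norm. Inequalities between vectors are coordinatewise. Since $\gcd(w_i)=1$, Schur's classical estimate gives a constant $\kappa>0$ with
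$$s_i:=\dim S_i=\kappa i^{n-1}+O(i^{n-2})\qquad(i\ge1). \tag{3}$$

A packing argument gives injectivity for small $k$, and a covering argument gives surjectivity for large $k$. Each loses a constant factor. This leaves the critical range $k\asymp d^{1-1/n}$, where we show that a nonzero kernel forces surjectivity.

### 4.1. Packing

**Lemma 4.** *There is $c_1\in(0,1)$ with the following property. Suppose $k\le c_1d$, and let $\Lambda$ be an integer with $0\le\Lambda\le c_1(d/k)^{n-1}$. For general $\varphi$, every nonzero $h\in\ker\Psi_\varphi$ has $\operatorname{ord}h<k-\sigma-\Lambda$.*

*Proof.* Fix $\zeta\in\mathbb Z^n$ with $|\zeta|=1$, and put $K=\|\zeta\|+1+W$. There are $s_{d-\sigma Kk}$ lattice points $c$ with $|c|=d$ and all coordinates $\ge Kk$. Choose a maximal subset $\mathcal C$ of them with mutual distances $>2Kk$.

A ball of radius $2Kk$ contains at most $(4Kk+1)^{n-1}$ lattice points of degree $d$. So, when $d/k$ is large, $\#\mathcal C$ is at least a positive constant times $(d/k)^{n-1}$.

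Call $c\in\mathcal C$ *bad* if the initial ideal $\operatorname{in}(J)$ contains a monomial $x^v$ of degree $D$ with $\|v-c\|\le(\|\zeta\|+1)k$. Multiply such an $x^v$ by all monomials of degree $Wk$. This gives $s_{Wk}\ge k^{n-1}/(n-1)!$ monomials of $\operatorname{in}(J)_{D+Wk}$, with exponents within distance $Kk$ of $c$. These sets are disjoint for distinct $c$. On the other hand,
$$\dim J_{D+Wk}\le\sum_i s_{(W+1)k-\sigma+w_i}=O(k^{n-1}).$$
So there are only $O(1)$ bad points.

If $c_1$ is small enough, we can therefore choose distinct points $c^{(j)}\in\mathcal C$ that are not bad, for $1\le j\le\min\{\Lambda,k-\sigma\}$. Put $\varphi=\sum_jx^{c^{(j)}+j\zeta}$. The monomials
$$x^{u+c^{(j)}+j\zeta},\qquad u\ge0,\quad |u|=k-\sigma-j,$$
are distinct, have degree $D$, and lie outside $\operatorname{in}(J)$. They are thus linearly independent in $R_D$.

Let $h\in\ker\Psi_\varphi$ have no terms of degree below $k-\sigma-\Lambda$. Level $0$ gives $h_{k-\sigma}=0$, because $J_{k-\sigma}=0$. Level $1$ then gives $h=0$. Injectivity on a fixed subspace is an open condition on $\varphi$. ∎

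Taking $\Lambda=k$ proves Theorem 3 for large $d$ when **$k^n\le c_1d^{n-1}$**.

### 4.2. Covering

Let $\lambda\ge4n\sigma W$, and put $\delta=W\lfloor\lambda/(2n\sigma W)\rfloor$. Then
$$\frac{\lambda}{4n\sigma}\le\delta\le\frac{\lambda}{2n\sigma}.$$
Let $1\le r\le n-1$ and $v\in\mathbb Z_{\ge0}^n$ satisfy $|v|\ge rd+\lambda$. The *$\lambda$-cell* of $(r,v)$ is the pair $(r,c)$, where $c$ has coordinates $\delta\lfloor v_i/(r\delta)\rfloor$. It satisfies
$$rc\le v,\qquad |c|\ge \frac{|v|}r-\sigma\delta\ge d+\frac{\lambda}{2n}.$$

Suppose we have a family of at most $N$ such cells, where $N\ge1$ and
$$(n+1)WN\le\frac{\lambda}{2n}. \tag{4}$$
Label the cells by distinct integers $e\in[nWN,(n+1)WN)$ with $W\mid d+e$. There are exactly $N$ such integers.

For the cell $(r_e,c)$ with label $e$, choose an exponent vector $0\le m_e\le c$ with $|m_e|=d+e$. This is possible because $|c|\ge d+e$, all coordinates of $c$ are multiples of $W$, and lowering the $i$-th coordinate by $W/w_i$ lowers the degree by $W$. Then
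$$x^{r_em_e}\text{ divides }x^v\quad\text{whenever the cell of }(r_e,v)\text{ has label }e. \tag{5}$$

Put $\varphi_\tau=\sum_e\tau^{e^2}x^{m_e}$. For $0\le s\le n-1$, a sum of $s$ labels lies in $[s\,nWN,(s+1)nWN)$. So it can equal $r_ee$ only if $s=r_e$. In that case strict convexity shows that the sum of the squares is at least $r_ee^2$, with equality only if every summand is $e$.

Set $\theta_e=r_ee^2$. For $0\le s\le n-1$, the following expression is therefore polynomial in $\tau$, and
$$\tau^{-\theta_e}(\varphi_\tau^s)_{sd+r_ee}\Big|_{\tau=0}=\begin{cases}x^{r_em_e},&s=r_e,\\0,&s\ne r_e.\end{cases} \tag{6}$$

Now suppose **$k^n\ge c_2d^{n-1}$**, where $c_2$ is a large constant and $d$ is large. Take $\lambda=k-\sigma$ and the cells of all $(r,v)$ with $|v|=rd+\lambda$.

Each coordinate of $c$ takes $O(d/k)$ values. Since $|v|$ is fixed for each $r$, any $n-1$ coordinates leave $O(1)$ choices for the last. So we may take $N=O((d/k)^{n-1})$, and (4) holds if $c_2$ is large enough.

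For $h\in S_{k-\sigma-r_ee}$, formula (6) shows that $\tau^{-\theta_e}\Psi_{\varphi_\tau}(h)$ tends to $hx^{r_em_e}$, placed in level $r_e$. By (5), these limits span all positive levels. Level $0$ is the image of $S_{k-\sigma}$. Hence $\Psi_{\varphi_\tau}$ is surjective for small $\tau\ne0$. This proves Theorem 3 in this range.

### 4.3. The critical range

It remains to treat
$$c_1d^{n-1}\le k^n\le c_2d^{n-1}.$$
As $d\to\infty$, we have $k\to\infty$ and $k/d\to0$, uniformly in this range.

**Step 1: choice of constants.** Let the *first family* consist of the $(d/2)$-cells of all $(r,v)$ with
$$1\le r\le n-2,\qquad rd+d/2\le|v|\le nd.$$
Its size is bounded by a constant integer $N_1\ge1$, and (4) holds for large $d$. Put $C=n^2WN_1$. Every label $e$ of this family satisfies $r_ee<C$.

By (3), $s_{a+i}-s_{a+i-o}=O(ka^{n-2})$ whenever $a\ge2k$ and $0\le i,o\le k$. We can therefore fix a constant integer $A\ge2$ such that, for large $d$, the number $a=Ak$ satisfies
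$$\sum_{i=0}^C(s_{a+i}-s_{a+i-o})<s_a\qquad\text{for all }0\le o\le k. \tag{7}$$

Let the *second family* consist of the $(k-\sigma)$-cells of all $(r,v)$ with
$$1\le r\le n-1,\qquad |v|=k-\sigma+rd,\qquad\min_iv_i<a.$$
Count as in §4.2. A coordinate with $v_i<a$ now contributes only $O(1)$ choices, so the family has $O((d/k)^{n-2})$ members. This is $o(k)$, because $(d/k)^{n-1}=O(k)$.

Choose a bound $N_2=o(k)$ for its size with $N_2\ge nN_1$. Then (4) holds for large $d$, and all labels of the second family are $\ge C$.

**Step 2: a uniform surjectivity statement.** Define
$$\Theta_\varphi:S\to T,\qquad y\mapsto\big(r\,(y\varphi^{r-1})_{k-\sigma+rd}\bmod J\big)_r,$$
with level $0$ entry zero. This map kills $S_{>D}$, and
$$\frac{\partial}{\partial\varepsilon}\Psi_{\varphi+\varepsilon\psi}(h)\Big|_{\varepsilon=0}=\Theta_\varphi(h\psi). \tag{8}$$

We claim that, for general $\varphi$,
$$\operatorname{im}\Psi_\varphi+\Theta_\varphi(q\,S_{\ge D-a-C})=T\qquad\text{for every nonzero }q\in S_a. \tag{9}$$
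Failure of this equality is a closed condition on $(\varphi,[q])\in\mathcal P\times\mathbb P(S_a)$. Since $\mathbb P(S_a)$ is proper, it suffices to find one $\varphi$ satisfying (9).

Let $\varphi^{(1)}_\tau$ and $\varphi_\tau^{(2)}$ be the polynomials attached in §4.2 to the two families. Put
$$\varphi_\tau=\tau^B\varphi^{(1)}_\tau+\varphi^{(2)}_\tau,$$
where the integer $B$ exceeds $r_ee^2$ for all labels of the second family.

Formula (6) remains true for $\varphi_\tau$. For a label of the second family, any product involving $\varphi^{(1)}_\tau$ is divisible by $\tau^B$ and vanishes in the limit. For a label of the first family, $r_ee<C$, so no term of $\varphi^{(2)}_\tau$ contributes. In that case we replace $\theta_e$ by $r_e(e^2+B)$.

Define a linear map $M_{\tau,q}$ to $T$ on the external direct sum of the spaces in the table, with $\Psi=\Psi_{\varphi_\tau}$ and $\Theta=\Theta_{\varphi_\tau}$. By (6), it is polynomial in $\tau$ and $q$.

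| Summand | Map | Value at $\tau=0$ |
|---|---|---|
| $h\in S_{k-\sigma}$ | $\Psi(h)$ | $h$ in level $0$ |
| $h\in S_{k-\sigma-r_ee}$, for each label $e$ of the second family | $\tau^{-\theta_e}\Psi(h)$ | $hx^{r_em_e}$ in level $r_e$ |
| $y\in S_{D-a}$ | $\Theta(qy)$ | $qy$ in level $1$ |
| $y\in S_{D-a-r_ee}$, for each label $e$ of the first family | $\tau^{-\theta_e}\Theta(qy)$ | $(r_e+1)qyx^{r_em_e}$ in level $r_e+1$ |

We show that $M_{0,q}$ is surjective for every $q\ne0$. The first row gives level $0$. Let $x^u$ be the leading monomial of $q$, so that all $u_i\le a$. Consider a monomial $x^v$ of degree $k-\sigma+rd$, with $1\le r\le n-1$.

* If $\min v_i<a$, the second row and (5) give $x^v$ in level $r$.
* Otherwise $v\ge u$, and we obtain $qx^{v-u}$ in level $r$. For $r=1$, use the third row. For $r\ge2$ and large $d$, we have $(r-1)d+d/2\le|v-u|\le nd$. So the cell of $(r-1,v-u)$ belongs to the first family, and the fourth row applies.

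Thus every monomial of degree $k-\sigma+rd$ is the leading monomial of a polynomial whose class in level $r$ lies in $\operatorname{im}M_{0,q}$. These polynomials span $S_{k-\sigma+rd}$. So $M_{0,q}$ is surjective.

The image of $M_{\tau,q}$ is unchanged when $q$ is rescaled. The pairs $(\tau,[q])$ for which it is not surjective form a closed subset of $\mathbb A^1\times\mathbb P(S_a)$. The projection of this subset to $\mathbb A^1$ is closed and misses $0$. Any nonzero $\tau$ outside the projection gives a polynomial $\varphi_\tau$ satisfying (9).

**Step 3: a nonzero kernel forces surjectivity.** Choose $\varphi\in\mathcal P$ satisfying three nonempty open conditions:

* the rank of $\Psi_\varphi$ is the largest attained on $\mathcal P$;
* statement (9) holds;
* the conclusion of Lemma 4 holds with $\Lambda=C$, which is allowed for large $d$.

Suppose $0\ne h\in\ker\Psi_\varphi$, and put $o=\operatorname{ord}h$. Then $o\le k-\sigma-C-1$. We first show that
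$$\Theta_\varphi(h\,S_{\ge d+1})\subset\operatorname{im}\Psi_\varphi. \tag{10}$$

This is the usual tangent space argument for matrices of bounded rank. Choose $h^{(1)},\dots,h^{(m)}$ mapping to a basis of $\operatorname{im}\Psi_\varphi$. Suppose that $\Theta_\varphi(h\psi)\notin\operatorname{im}\Psi_\varphi$ for some $\psi\in\mathcal P$. By (8), the images of $h^{(1)},\dots,h^{(m)},h/\varepsilon$ under $\Psi_{\varphi+\varepsilon\psi}$ are then independent for small $\varepsilon\ne0$. This contradicts the choice of $\varphi$. Terms of $\psi$ of degree $>(n+1)d$ contribute nothing, since $\Theta_\varphi$ kills $S_{>D}$. This proves (10).

The polynomial $h$ need not be homogeneous, so (9) does not apply to it directly. We find a multiple of $h$ that is homogeneous up to terms of high degree. Multiplication by $h$ gives an injection
$$S_{\ge a-o}/S_{>a-o+C}\hookrightarrow S_{\ge a}/S_{>a+C}.$$
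By (7), its image has codimension less than $s_a$, so it meets the subspace $S_a$ nontrivially. Hence there is a nonzero $q\in S_a$ with
$$q=hh'+h'',\qquad h'\in S_{\ge a-o},\quad h''\in S_{>a+C}.$$

Let $y\in S_{\ge D-a-C}$. Then $h''y\in S_{>D}$, while $h'y\in S_{\ge D-C-o}\subset S_{\ge d+1}$. By (10),
$$\Theta_\varphi(qy)=\Theta_\varphi(h\cdot h'y)\in\operatorname{im}\Psi_\varphi.$$
Now (9) gives $\operatorname{im}\Psi_\varphi=T$.

So $\Psi_\varphi$ is injective or surjective. This completes the proofs of Theorem 3 and Theorem B. ∎

## 5. Proof of Theorem D

One blow-up gives $\operatorname{adj}=\mathfrak m^{d-2}$, so $p_g=\binom d3=p(d)$. Also $b=\mu(d)=(d-1)(d-2)$.

By Proposition 1 and Lemma 2, it suffices to find $\varphi$ for which $\Psi_\varphi$ has maximal rank when $k=d$. This condition is open in $(F,\varphi)$, because the dimensions of the $R_i$ are constant. So we may take $F=x_1^d+x_2^d+x_3^d$.

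Put $e=d-3$. Then $T=S_e\oplus R_{2e+3}$. Identify $R$ with the span of the monomials in $y_1,y_2,y_3$ whose exponents are all $\le e+1$, by
$$x^u\mapsto y^{(e+1,e+1,e+1)-u}.$$
Multiplication by $x_i$ becomes the contraction $x_i\circ$, which divides a monomial by $y_i$ if possible and kills it otherwise. The space $R_{2e+3}$ becomes $\mathbb C[y]_e$.

For $0\le i<e$, the component $\varphi_{d+e-i}$ becomes an arbitrary form $B_i$ of degree $e+i$ with exponents $\le e+1$. We must choose the $B_i$ so that
$$\bigoplus_{i<e}S_i\to\mathbb C[y]_e,\qquad(h_i)\mapsto\sum_i h_i\circ B_i$$
has maximal rank. A monomial $B_i$ contributes exactly its divisors of degree $e$.

For $e=0$ there is nothing to prove. For $e=1$ take $B_0=y_1$. For $e=2$ take $B_0=y_1^2$ and $B_1=y_1y_2y_3$. These maps are injective. We show that the map can be made surjective for all $e\ge3$.

For $e=3$, take
$$B_0=y_2y_3^2,\qquad B_1=y_1^4+y_2^4+y_3^4,\qquad B_2=y_1^2y_2^2y_3+y_1y_3^4.$$
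The form $B_1$ gives the three cubes. The form $B_2$ gives
$$y_2^2y_3,\quad y_1^2y_3,\quad y_1y_3^2,\quad y_1y_2y_3,\quad y_1^2y_2,\quad y_1y_2^2+y_3^3.$$
Together with $B_0$, these span all cubics.

For $e=4$, take
$$B_0=y_1^2y_3^2,\quad B_1=y_1^5+y_2^5+y_3^5,\quad B_2=y_1^3y_2^2y_3,\quad B_3=y_1y_2^3y_3^3.$$
The form $B_1$ gives the fourth powers. Every other quartic monomial divides $B_0$, $B_2$ or $B_3$.

For $e\ge5$, let $(B_i')$ be a surjective choice for $e-2$. Put
$$B_i=y_3^2B_i'\ \ (i\le e-3),\qquad B_{e-2}=y_1^{e-3}y_2^ey_3,\qquad B_{e-1}=y_1^ey_2^{e-2}y_3.$$
Every monomial of degree $e$ with $y_3$-exponent at most $1$ divides $B_{e-2}$ or $B_{e-1}$. Modulo these monomials, $h\circ(y_3^2B_i')=y_3^2(h\circ B_i')$. By induction, these elements span $y_3^2\,\mathbb C[y]_{e-2}$. So the map is surjective. ∎

## 6. The hypothesis on the degree

Some lower bound on $d$ is necessary in Theorem B. Take all $w_i=1$ and $k=d+n-1$. The partial derivatives of $F$ lie in $\ker\Phi_{k,\varphi}$, so $\rho(k)<p(k)$ for every $\varphi$. For fixed $d\ge3$, the number $p(k)=\binom{d+n-1}{n}$ is polynomial in $n$, while $\mu(k)$ differs from $(d-1)^n/d$ by at most $1$. So the boxed formula fails for large $n$.

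I have not optimized $d_0(w)$. In particular, for $n\ge4$ and $d<d_0$, the results here do not decide whether a general ordinary singularity always attains the upper bound in (1).
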